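\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Z}{\mathbb Z}
\newcommand{\op}{\mathrm{op}}
\newcommand{\La}{\Lambda}
\newcommand{\Lb}{\bar\Lambda}
\newcommand{\ep}{\varepsilon}

\title[Normal extensions of skew Calabi--Yau algebras]{A short proof that normal extensions preserve the skew Calabi--Yau property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhou, Shen and Lu proved that a locally finite positively graded algebra $R$ is skew Calabi--Yau if its quotient by a regular normal element $h$ of positive degree is, and they related the two Nakayama automorphisms. We give a short, self-contained proof that does not need local finiteness. The top Ext bimodule $E$ of $R$ satisfies $hE=Eh$. Hence any homogeneous lift of a basis element of $E/hE$ is a basis of $E$ on both sides, and the Nakayama automorphism can be read off from that element.
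\end{abstract}

\maketitle

\section{The theorem}

Fix a field $k$, an abelian group $G$ and a homomorphism $p\colon G\to\Z$. Algebras and modules are $G$-graded, module maps and automorphisms preserve degree, and $M(\gamma)_{\gamma'}=M_{\gamma+\gamma'}$. Free modules are direct sums of shifts of the algebra, and $\Hom$ and $\Ext$ are summed over all shifts. A graded space $M$ is \emph{bounded below} if the set $\{p(\gamma):M_\gamma\ne0\}$ is bounded below. A module is \emph{perfect} if it has a finite resolution by finitely generated projective modules.

We identify $A$-bimodules with left modules over $A^e=A\otimes A^{\op}$. Left and right multiplication in $A^e$ are the \emph{outer} and \emph{inner} actions on $A\otimes A$:
\[
a(u\otimes v)b=au\otimes vb,\qquad a*(u\otimes v)*b=ub\otimes av .
\]
The inner action makes $E^i(A):=\Ext^i_{A^e}(A,A^e)$ a bimodule. For a bimodule $M$ and an automorphism $\sigma$, let $M^\sigma$ be $M$ with the new right action $m\cdot a=m\sigma(a)$. The algebra $A$ is \emph{smooth} if it is a perfect $A^e$-module. It is \emph{skew Calabi--Yau of dimension $d$} if it is smooth, $E^i(A)=0$ for $i\neq d$, and $E^d(A)\cong A^\mu(l)$ for some automorphism $\mu$ and some $l\in G$. These are called a Nakayama automorphism and a Gorenstein parameter. We call any such $(\mu,l)$ a \emph{Nakayama pair}.

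\begin{theorem}
Let $R$ be a bounded below algebra, and let $h\in R_\ep$ be a regular normal element with $p(\ep)>0$. Define the automorphism $\tau$ by $ha=\tau(a)h$. Suppose that $B=R/hR$ is skew Calabi--Yau of dimension $d$. Then:
\begin{enumerate}
\item[(a)] $R$ is skew Calabi--Yau of dimension $d+1$.
\item[(b)] Every Nakayama automorphism $\nu$ of $R$ satisfies $\nu(h)=\xi h$ for a unit $\xi$ of $R_0$. In particular $\nu$, like $\tau$, induces an automorphism of $B$, denoted by a bar.
\item[(c)] The Nakayama pairs of $B$ are exactly the pairs $(\bar\nu\circ\bar\tau,\;l-\ep)$, where $(\nu,l)$ runs over the Nakayama pairs of $R$.
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
For $R$ locally finite with $p(\operatorname{supp}R)\subseteq\mathbb N$, this is the main theorem of Zhou, Shen and Lu \cite[Theorem 3.1]{ZSL}. To my knowledge, theirs is the only earlier proof in that generality. For connected graded algebras, under further hypotheses, the formula for the automorphism is in Reyes--Rogalski--Zhang \cite[Lemma 1.5]{RRZ}, and both the lifting and the formula are in Chirvasitu--Kanda--Smith \cite[\S2]{CKS}.

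Gaddis and Keeler \cite[Proposition 2.5]{GK} recently gave a short argument that generalized Artin--Schelter regularity lifts from $B$ to $R$. To obtain a Calabi--Yau statement from it, one needs the main theorem of Reyes and Rogalski \cite[Theorem 1.5]{RR}. That route requires a locally finite $\mathbb N$-grading, whereas in \cite{ZSL} the part of $R$ on which $p\circ\deg$ vanishes may be infinite-dimensional. It also does not give the formula for the automorphism, which \cite{GK} quotes from \cite{ZSL}.

\subsection*{What is new}
As in \cite{ZSL} and \cite{CKS}, we pass from $R^e$ to $B^e$ through $R\otimes B^{\op}$ and use Rees's isomorphism. The lemmas of Section 2 are change-of-rings statements of a classical kind, and no novelty is claimed for their statements. The proof is simpler than that of \cite{ZSL} in two ways.

First, we observe that $E=E^{d+1}(R)$ satisfies $hE=Eh$, so that (a), (b) and (c) all follow from lifting one element. This eliminates four parts of the original argument:
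\begin{itemize}
\item the action of the automorphism group on $\Ext$ and its cocycle \cite[2.3, 2.4]{ZSL};
\item the lemma of Minamoto and Mori \cite[Lemma 2.9]{MM}, used to recognize $E$ as a twist of $R$;
\item the second Ext computation, from $R$ back down to $B$ \cite[3.6]{ZSL};
\item the final correction by an inner automorphism.
\end{itemize}

Second, smoothness, called the most troublesome step in \cite{ZSL}, comes from two short inductions. One lifts only maps out of free modules. It replaces the lifting of idempotents in a complete topological ring and of entire resolutions \cite[3.8]{ZSL}. The other also proves Rees's isomorphism, and replaces both a tower of pullbacks and a spectral sequence \cite[3.7, 3.4]{ZSL}.

The complete proof is in Sections 2 and 3. It assumes only the basic properties of $\Ext$, mapping cones and the five lemma. Local finiteness is never used, so the Theorem is also stronger than the original.

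\section{Three lemmas}

In this section $\La$ is a bounded below algebra, and $x\in\La$ is a homogeneous regular normal element with $p(\deg x)>0$. For a left module $M$ put $\bar M=M/xM$. Call $M$ \emph{torsion-free} if $x$ acts injectively on it. If $0\to K\to F\to M\to0$ is exact and $M$ is torsion-free, then $K\cap xF=xK$, and so
\begin{equation}\label{exact}
0\to\bar K\to\bar F\to\bar M\to0\quad\text{is exact.}
\end{equation}

\begin{lemma}[Nakayama]\label{nak}
Let $f\colon M\to N$ be a map of bounded below modules.
\begin{enumerate}
\item[(i)] If $\bar M=0$, then $M=0$.
\item[(ii)] If $\bar f$ is surjective, so is $f$.
\item[(iii)] If $\bar f$ is bijective and $N$ is torsion-free, then $f$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero homogeneous $m\in M$ with $p(\deg m)$ minimal is not in $xM$. This gives (i). For (ii), apply (i) to the cokernel. For (iii), use (ii) and \eqref{exact}, and apply (i) to the kernel.
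\end{proof}

\begin{lemma}\label{lift}
Let $M$ be bounded below and torsion-free. If $\bar M$ is perfect over $\Lb$, then $M$ is perfect over $\La$.
\end{lemma}

\begin{proof}
Induct on the length $n$ of a resolution $Q_\bullet\to\bar M$ by finitely generated projective $\Lb$-modules. Write $Q_0\oplus Q=\bar F$, with $F$ a finitely generated free $\La$-module. Lift $\bar F\to Q_0\to\bar M$ to $\pi\colon F\to M$. By Lemma \ref{nak}(ii), $\pi$ is surjective. Its kernel $K$ is bounded below and torsion-free, and by \eqref{exact},
\[
\bar K=\ker(Q_0\to\bar M)\oplus Q .
\]

If $n=0$, then $\bar K=Q$. Lift the projection $\bar F\to Q$ to $r\colon F\to K$. The map $(\pi,r)\colon F\to M\oplus K$ is bijective modulo $x$, hence bijective by Lemma \ref{nak}(iii). So $M$ is finitely generated projective.

If $n>0$, then $\bar K$ has the resolution $\cdots\to Q_2\to Q_1\oplus Q$, of length $n-1$. So $K$ is perfect, and therefore so is $M$.
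\end{proof}

The isomorphism in the next lemma goes back to Rees \cite{Rees}. Using coefficients in $x\La$ keeps it free of twists and shifts.

\begin{lemma}\label{rees}
Let $N$ be a perfect $\Lb$-module. Then $N$ is perfect over $\La$, and
\[
\Ext^i_{\Lb}(N,\Lb)\cong\Ext^{i+1}_\La(N,x\La)
\]
as right $\La$-modules, for all $i\in\Z$.
\end{lemma}

\begin{proof}
For any $\Lb$-module $N$, compose restriction of scalars with the connecting map of the bimodule sequence $0\to x\La\to\La\to\Lb\to0$. This gives right $\La$-linear maps
\[
\delta\colon\Ext^i_{\Lb}(N,\Lb)\longrightarrow\Ext^i_\La(N,\Lb)\longrightarrow\Ext^{i+1}_\La(N,x\La).
\]
On Yoneda extensions, $\delta$ is splicing with this sequence. So $\delta$ is natural in $N$ and commutes, up to sign, with the connecting maps in $N$. Call $N$ \emph{good} if it is perfect over $\La$ and $\delta$ is bijective for all $i\in\Z$.

The same sequence is a free resolution of $\Lb$, since $x\La=\La x$ has basis $x$. Hence $\Ext^*_\La(\Lb,x\La)$ is the cohomology of $x\La\xrightarrow{x\cdot}x\La$. This is $x\La/x^2\La$, in cohomological degree $1$, and $\delta$ is the bijection $\bar a\mapsto\pm xa+x^2\La$. So $\Lb$ is good.

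Next let $Q\oplus Q'=\bar F$, with $F$ finitely generated free. Then $\delta$ is bijective for $Q$ by additivity. The kernels $K,K'$ of $F\to Q$ and $F\to Q'$ have sum $F$ and intersection $xF$. So $K\oplus K'\cong F\oplus xF$ is finitely generated free, and $Q=F/K$ is perfect over $\La$. Thus all finitely generated projective $\Lb$-modules are good.

Finally, if $0\to N'\to Q\to N\to0$ is exact and $N'$ and $Q$ are good, then $N$ is good, by the mapping cone and the five lemma. Induction on the length of a resolution of $N$ finishes the proof.
\end{proof}

\section{Proof of the Theorem}

Put $\Gamma=R\otimes B^{\op}$. Section 2 applies to the pair $(\La,x)=(R^e,1\otimes h)$, for which $\Lb=\Gamma$ and $x$ acts on bimodules as right multiplication by $h$. It also applies to the pair $(\Gamma,h\otimes1)$, for which $\Lb=B^e$. Steps 1--3 use only that $B$ is smooth and that $E^i(B)=0$ for $i\ne d$.

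\subsection*{Step 1: smoothness}
The module $B=R/Rh$ is perfect over $B^e$, hence over $\Gamma$ by Lemma~\ref{rees}. So $R$ is perfect over $R^e$ by Lemma \ref{lift}.

\subsection*{Step 2: the Ext groups modulo $h$}
Let $P\to R$ be a finite resolution by finitely generated projective $R^e$-modules. The complex $\Hom_{R^e}(P,R^e)$ has bounded below terms, so each $E^i(R)$ is bounded below. Since $R$ and its syzygies are torsion-free, \eqref{exact} shows that $P/Ph$ is a projective $\Gamma$-resolution of $B$. Hence $\Hom_{R^e}(P,\Gamma)=\Hom_\Gamma(P/Ph,\Gamma)$ has cohomology $V^i:=\Ext^i_\Gamma(B,\Gamma)$.

The inner left action of $h$ on $R^e$, namely $u\otimes v\mapsto u\otimes hv$, is injective with cokernel $\Gamma$. Applying $\Hom_{R^e}(P,-)$ gives an exact sequence
\begin{equation}\label{les}
\cdots\to V^{i-1}\to E^i(R)\xrightarrow{\;h\cdot\;}E^i(R)\to V^i\to E^{i+1}(R)\to\cdots
\end{equation}
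in which $E^i(R)\to V^i$ is a map of $R$-bimodules.

The map $u\otimes v\mapsto uh\otimes v$ is an isomorphism of left $\Gamma$-modules $\Gamma(-\ep)\to(h\otimes1)\Gamma$. It commutes with the inner left action. Since $u\tau(b)h=uhb$, it carries the inner right action of $\tau(b)$ to that of $b$. So Lemma \ref{rees} gives isomorphisms of $R$-bimodules
\[
E^i(B)\cong\Ext^{i+1}_\Gamma\bigl(B,(h\otimes1)\Gamma\bigr)\cong(V^{i+1})^\tau(-\ep).
\]

For $i\ne d+1$ we therefore have $V^i=0$. Then $E^i(R)=hE^i(R)$ by \eqref{les}, and $E^i(R)=0$ by Lemma \ref{nak}(i). Put $E=E^{d+1}(R)$. What remains of \eqref{les} says that $h$ acts injectively on the left of $E$ and that $E/hE\cong V^{d+1}$. Thus
\begin{equation}\label{adj}
E^d(B)\cong(E/hE)^\tau(-\ep)\quad\text{as $R$-bimodules.}
\end{equation}

\subsection*{Step 3: $hE=Eh$}
The left side of \eqref{adj} is a $B$-bimodule, so $h$ kills it from the \emph{right}. Since $\tau(h)=h$, it follows that $Eh\subseteq hE$.

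For any algebra $A$, exchanging left and right preserves smoothness, and the flip $u\otimes v\mapsto v\otimes u$ identifies $E^i(A^{\op})$ with $E^i(A)$ with its two sides exchanged. So everything proved so far applies to $(R^{\op},h)$. It shows that $h$ acts injectively on the right of $E$ and that $hE\subseteq Eh$. Hence
\begin{equation}\label{key}
hE=Eh,\quad\text{and $h$ acts injectively on both sides of $E$.}
\end{equation}
Write $\bar E=E/hE=E/Eh$.

\subsection*{Step 4: lifting one element}
Call a homogeneous element $e$ of an $A$-bimodule $M$ a \emph{two-sided basis} if $a\mapsto ae$ and $a\mapsto ea$ are bijections $A\to M$. In that case $ea=\mu(a)e$ defines an automorphism $\mu$, and $a\mapsto ae$ is a bimodule isomorphism $A^\mu(-\deg e)\to M$. Every isomorphism $A^\mu(l)\to M$ arises in this way, from the image of $1$. So Nakayama pairs are the pairs $(\mu,-\deg e)$ attached to two-sided bases of the top Ext bimodule.

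Let $e\in E$ be homogeneous, with image $\bar e\in\bar E$. By \eqref{key}, the left module map $a\mapsto ae$ and the right module map $a\mapsto ea$ reduce modulo $h$ to the maps $b\mapsto b\bar e$ and $b\mapsto\bar eb$ from $B$ to $\bar E$. Lemma \ref{nak}(iii), applied to $(R,h)$ and $(R^{\op},h)$, gives
\[
\text{$e$ is a two-sided basis of $E$ over $R$}\iff\text{$\bar e$ is a two-sided basis of $\bar E$ over $B$.}
\]
Twisting and shifting do not change which elements are two-sided bases. So, under \eqref{adj}, the two-sided bases of $E^d(B)$ are exactly the images of those of $E$. By hypothesis $E^d(B)$ has one. Hence so does $E$, which proves (a).

Now let $e$ be any two-sided basis of $E$, with pair $(\nu,l)$. By \eqref{key},
\[
R\nu(h)e=Reh=Eh=hE=hRe=Rhe,
\]
so $R\nu(h)=Rh$. Thus $\nu(h)=\xi h$ and $h=\eta\,\nu(h)$ for some $\xi,\eta\in R_0$. As $h$ and $\nu(h)$ are regular, $\eta\xi=\xi\eta=1$. This proves (b).

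Finally, in $\bar E^\tau(-\ep)$ the element $\bar e$ has degree $-(l-\ep)$, and
\[
\bar e\cdot b=\bar e\,\bar\tau(b)=\bar\nu(\bar\tau(b))\,\bar e\qquad(b\in B).
\]
So the pair attached to $\bar e$ is $(\bar\nu\circ\bar\tau,\,l-\ep)$. This proves (c). \qed

\section{A complement: invertible bimodules}

This section is not needed for the Theorem. In \cite{RR} and \cite{GK}, an algebra $A$ is called \emph{twisted Calabi--Yau of dimension $d$} if it is smooth, $E^i(A)=0$ for $i\neq d$, and $E^d(A)$ is an invertible bimodule. The same argument covers this notion, again without local finiteness or Artin--Schelter regularity.

\begin{proposition}
Let $R$ be bounded below, and let $h$ be a homogeneous regular normal element with $p(\deg h)>0$. If $B=R/hR$ is twisted Calabi--Yau of dimension $d$, then $R$ is twisted Calabi--Yau of dimension $d+1$, and \eqref{adj} holds.
\end{proposition}

\begin{proof}
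Steps 1--3 apply, and $\bar E$ is invertible by \eqref{adj}. We use Morita's criterion \cite[\S\S17, 22]{AF}: a bimodule is invertible if and only if it is finitely generated projective on each side and each action identifies the algebra with the endomorphisms of the other. For finitely generated graded modules, projectivity and $\Hom$ agree with their ungraded versions.

By \eqref{key} and the case $n=0$ in the proof of Lemma \ref{lift}, $E$ is finitely generated projective on each side. Let $H=\Hom_R({}_RE,{}_RE)$, a right $R$-module through its second argument. It is bounded below, and $h$ acts injectively on it. Since ${}_RE$ is projective,
\[
H/Hh=\Hom_R(E,E/Eh)=\Hom_B(\bar E,\bar E).
\]
The map $R\to H$ given by the right action therefore reduces modulo $h$ to the bijection $B\to\Hom_B(\bar E,\bar E)$. It is bijective by Lemma \ref{nak}(iii). The other side is symmetric.
\end{proof}

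\begin{thebibliography}{RRZ}

\bibitem[AF]{AF} F. W. Anderson and K. R. Fuller, \emph{Rings and Categories of Modules}, 2nd ed., Graduate Texts in Mathematics 13, Springer, 1992.

\bibitem[CKS]{CKS} A. Chirvasitu, R. Kanda and S. P. Smith, \emph{New Artin--Schelter regular and Calabi--Yau algebras via normal extensions}, Trans. Amer. Math. Soc. 372 (2019), 3947--3983; arXiv:1706.05754.

\bibitem[GK]{GK} J. Gaddis and D. Keeler, \emph{Normal extensions of twisted graded Calabi--Yau algebras}, arXiv:2606.14653 (2026).

\bibitem[MM]{MM} H. Minamoto and I. Mori, \emph{The structure of AS-Gorenstein algebras}, Adv. Math. 226 (2011), 4061--4095.

\bibitem[Re]{Rees} D. Rees, \emph{A theorem of homological algebra}, Proc. Cambridge Philos. Soc. 52 (1956), 605--610.

\bibitem[RR]{RR} M. L. Reyes and D. Rogalski, \emph{Graded twisted Calabi--Yau algebras are generalized Artin--Schelter regular}, Nagoya Math. J. 245 (2022), 100--153; arXiv:1807.10249.

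\bibitem[RRZ]{RRZ} M. Reyes, D. Rogalski and J. J. Zhang, \emph{Skew Calabi--Yau algebras and homological identities}, Adv. Math. 264 (2014), 308--354; arXiv:1302.0437.

\bibitem[ZSL]{ZSL} G.-S. Zhou, Y. Shen and D.-M. Lu, \emph{Skew Calabi--Yau property of normal extensions}, arXiv:1709.09292 (2017).

\end{thebibliography}

\end{document}
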